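\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nw}[1]{\left\|#1\right\|_w}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Resonant conservation laws beyond $BV$ coefficients]
{Existence and uniqueness of the vanishing viscosity limit for two-dimensional resonant conservation laws beyond $BV$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We remove the $BV$ assumption on the coefficient from the theory of the two-dimensional resonant system $k_t=0$, $u_t+\Div A(k,u)=0$ with nonlinear flux. Viscous approximations are strongly compact if $k$ belongs to $W^{s,p}_\loc\cap L^\infty$ with $sp>1$, in particular if $k$ is H\"older continuous with any exponent, and also if $k$ has a logarithmic modulus of continuity. If the direction of $A_u$ stays locally in a cone, the whole family converges to an $L^1$ contraction semigroup, even when $k$ jumps across curves. The condition $sp>1$ is sharp: for $sp\le1$ there may be no weak solution. The proof replaces Kru\v{z}kov's constants by nearly constant stationary solutions, which we obtain from a semiconvexity estimate for their stream functions.
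\end{abstract}

\maketitle

\section{Introduction}

We consider the two-dimensional resonant system
\begin{equation}\label{eq:system}
 k_t=0,\qquad u_t+\Div A(k,u)=0,\qquad x\in\R^2,\ t>0,
\end{equation}
with bounded initial data
\begin{equation}\label{eq:data}
 k|_{t=0}=k(x),\qquad u|_{t=0}=u_0(x).
\end{equation}
Here $u$ is scalar and $k$ takes values in $\R^m$, so that \eqref{eq:system} is a scalar conservation law with a rough coefficient. We ask how irregular $k$ may be, and whether vanishing viscosity selects a single solution.

Smooth coefficients are covered by Kru\v{z}kov's theory \cite{Kru}. The study of one-dimensional resonant systems goes back to Temple \cite{Tem}; see \cite{AKR} for the later developments. In two dimensions, Karlsen, Rascle and Tadmor \cite{KRT} proved that a weak solution exists when $k\in BV$ and the flux is nonlinear, using the compensated compactness argument of \cite{TRB}. Panov \cite{Pan} obtained existence in every dimension, assuming nonlinearity and that $\Div A(k(x),c)$ is a measure for each constant $c$. Uniqueness is known for a smooth interface \cite{AKR2}, and for $SBV$ fluxes within classes defined by an interface condition \cite{CDDG}. Recently Mitrovi\'c \cite{Mit} established well-posedness for piecewise $C^2$ fluxes without any nonlinearity assumption.

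These multidimensional results compare $u$ with constants, and they need $\Div A(k(x),c)$ to be a measure in order to control the error. For a typical H\"older continuous $k$ this fails in every open set, and Kru\v{z}kov's inequalities lose their meaning. Two ways around the difficulty are known. In one dimension one can integrate the equation; in this way Bressan, Guerra and Shen \cite{BGS} proved uniqueness of the weak viscous limit for regulated coefficients. For fluxes of special structure, one can replace the constants by explicit stationary solutions \cite{AP,Pan2}. We are not aware of an existence theorem for a general multidimensional flux whose spatial divergence is not a measure.

In this paper we show that in two dimensions no such hypothesis is needed. Theorem \ref{thm:exist} gives existence for $k\in W^{s,p}_\loc$ with $sp>1$, however small $s$ is, and for coefficients with only a logarithmic modulus of continuity. Theorem \ref{thm:unique} gives convergence of the whole viscous family, also in the presence of interfaces, under one more condition on the flux. Theorem \ref{thm:sharp} shows that existence fails for $sp\le1$.

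As in \cite{KRT}, the autonomy of the equation lets us work with a stationary problem in the plane. The main step is to construct \emph{exact} stationary viscous solutions that are uniformly close to any prescribed constant, on discs that do not shrink with the viscosity. The flux of such a solution has a stream function. Where the curve $u\mapsto A(k,u)$ has nonzero curvature, this stream function behaves like the solution of a convex Hamilton--Jacobi equation. We estimate its second differences by a three-point maximum principle, a device from the semiconcavity theory of such equations \cite{CS,IL}. The resulting solutions then serve as adapted entropies in the sense of \cite{AP}.

Doubling of variables does not apply to coefficients this rough, and uniqueness requires a separate argument. We prove that a viscous limit has small oscillation outside a closed set of locally finite length. This is modeled on the structure theory for constant coefficients \cite{DOW,Sil}, although our proof of the uniform estimate rests on planar topology. Off that set we derive Kato's inequality from a maximum principle for stream functions, and on it we use blow-ups.

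Section \ref{sec:results} contains the statements, and Section \ref{sec:flat} the construction of the stationary solutions. The three theorems are proved in Sections \ref{sec:exist}--\ref{sec:sharp}.

\section{Assumptions and statement of main results}\label{sec:results}

Let $K\subset\R^m$ be a compact box, in which the coefficient takes its values. The flux $A:\R^m\times\R\to\R^2$ is of class $C^2$ and is bounded together with its first and second derivatives. We assume that
\begin{equation}\label{ass:inv}
 A(k,0)\text{ and }A(k,1)\text{ do not depend on }k,
\end{equation}
so that $[0,1]$ is an invariant interval. The nonlinearity assumption is
\begin{equation}\label{ass:N}
 \begin{gathered}
 \text{for every $k\in K$ and every nontrivial interval $I\subset[0,1]$,}\\
 \text{the arc $A(k,I)$ is not contained in a line.}
 \end{gathered}
\end{equation}
It is implied by the one in \cite{KRT}. For uniqueness only, we also assume
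\begin{equation}\label{ass:C}
 \begin{gathered}
 \text{each point of $K\times[0,1]$ has a relative neighborhood in which}\\
 |A_u|\le L\,e\cdot A_u\ \text{ for some unit vector $e$ and some constant $L$.}
 \end{gathered}
\end{equation}
This holds whenever $A_u\ne0$ on $K\times[0,1]$. For instance, all three conditions hold for $A=(k\,u(1-u),\,l\,u^2(1-u))$ with two positive coefficients $k,l$.

A nondecreasing concave function $\omega:[0,\infty)\to[0,\infty)$ is an \emph{admissible modulus} if
\[
 \int_0^1\omega(r)^{1/4}\,\frac{dr}{r}<\infty .
\]
Examples are $Cr^\beta$ with $0<\beta\le 1$, and moduli equal to $|\log r|^{-5}$ near zero. We call $k$ \emph{regular} in an open set $D$ if one of the following holds:
\begin{itemize}
\item $k\in W^{s,p}_\loc(D)$ for some $0<s<1$ and $1<p<\infty$ with $sp>1$;
\item $k$ has an admissible modulus of continuity in $D$.
\end{itemize}
Let $\Sigma$ be a locally finite, possibly empty, union of compact $C^2$ arcs that meet only at their endpoints. We call $k$ \emph{piecewise regular} if $\R^2\setminus\Sigma$ is a disjoint union of finitely many open sets $D_j$, and $k=k_j$ in $D_j$, where each $k_j:\R^2\to K$ is regular in $\R^2$.

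Fix a smooth compactly supported probability density $\rho$, and put $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$. Let $X$ be the set of measurable functions $\R^2\to[0,1]$, with the $L^1_\loc$ topology. For $u_0\in X$, let $u^\eps$ be the bounded solution of
\begin{equation}\label{eq:visc}
 u^\eps_t+\Div A(k^\eps,u^\eps)=\eps\Delta u^\eps,\qquad u^\eps|_{t=0}=u_0,\qquad k^\eps=k\star\rho_\eps .
\end{equation}
This is the scheme of \cite{KRT}; the ratio of the smoothing length to the viscosity is absorbed in $\rho$. A \emph{weak solution} of \eqref{eq:system}--\eqref{eq:data} is a function $u$ with values in $[0,1]$ such that
\[
 \int_0^\infty\!\!\int_{\R^2}\bigl(u\zeta_t+A(k,u)\cdot\nabla\zeta\bigr)\,dx\,dt+\int_{\R^2}u_0\,\zeta(0,\cdot)\,dx=0
\]
for all $\zeta\in C_c^\infty([0,\infty)\times\R^2)$.

\begin{theorem}\label{thm:exist}
Assume \eqref{ass:inv} and \eqref{ass:N}. Let $k:\R^2\to K$ be such that almost every point has a neighborhood in which $k$ is regular or of bounded variation. Then every sequence $\eps\downarrow0$ has a subsequence along which
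\[
 u^\eps(t)\to S_tu_0\quad\text{in }C([0,T];L^1_\loc(\R^2)),\qquad\text{for all $u_0\in X$ and $T>0$.}
\]
The limit is a weak solution of \eqref{eq:system}--\eqref{eq:data}. The maps $S_t$ form a semigroup on $X$, and
\begin{equation}\label{eq:contr}
 \int_{\R^2}(S_tu_0-S_tv_0)_+\,dx\le\int_{\R^2}(u_0-v_0)_+\,dx .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:unique}
Assume \eqref{ass:inv}, \eqref{ass:N} and \eqref{ass:C}, and let $k$ be piecewise regular.
\begin{enumerate}
\item The convergence in Theorem \ref{thm:exist} holds for the whole family $\eps\downarrow0$. If $\Sigma=\emptyset$, the limit does not depend on $\rho$.
\item Let $k_n:\R^2\to K$ be smooth, with bounded derivatives and a common admissible modulus of continuity, and let $k_n\to k$ locally uniformly. Then the Kru\v{z}kov solutions with coefficients $k_n$ and datum $u_0$ converge to $S_tu_0$ in $C([0,T];L^1_\loc(\R^2))$.
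\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
The flux $A(k,u)=u(1-u)\,(u-k,\,1)$ on $[-1,2]\times[0,1]$ satisfies \eqref{ass:inv}--\eqref{ass:C}. There is a coefficient $k:\R^2\to[-1,2]$ that belongs to $W^{s,p}_\loc(\R^2)$ for all $0<s<1$ and $1\le p\le1/s$, such that \eqref{eq:system}--\eqref{eq:data} with $u_0\equiv\frac12$ has no weak solution on any time interval $[0,T)$.
\end{theorem}

\begin{remark}
For $0<s<1$, existence for all $K$-valued coefficients in $W^{s,p}_\loc$ and all fluxes as above therefore holds if and only if $sp>1$. The $BV$ case of Theorem \ref{thm:exist} is known \cite{KRT,Pan}; we include it because the same proof covers it. Part (2) of Theorem \ref{thm:unique} identifies $S$, for H\"older coefficients, as the unique continuous extension of Kru\v{z}kov's solution map.
\end{remark}

\section{Nearly constant stationary solutions}\label{sec:flat}

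We write $a\times b=a_1b_2-a_2b_1$ and $\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$. For a Lipschitz coefficient $k$ and $0<\eps\le1$, set
\begin{gather*}
 V[u]=A(k,u)-\eps\nabla u,\qquad Q(k,u,v)=\one_{u>v}\bigl(A(k,u)-A(k,v)\bigr),\\
 Z[u,v]=\one_{u>v}\bigl(V[u]-V[v]\bigr)=Q(k,u,v)-\eps\nabla(u-v)_+ .
\end{gather*}
Note that $Q$ is Lipschitz in all its arguments.

Two standard facts are used throughout. First, a bounded $H^1_\loc$ solution of $\Div V[u]=g\in L^\infty$ lies in $W^{2,p}_\loc$ for all finite $p$. The interior estimates, applied at scale $\eps$, give
\begin{equation}\label{eq:grad}
 \eps|\nabla u(x)|\le C\Bigl(\osc_{B_\eps(x)}u+\eps\|\nabla k\|_{L^\infty(B_\eps(x))}+\eps\|g\|_{L^\infty(B_\eps(x))}\Bigr).
\end{equation}
Second, for $u,v\in W^{2,p}_\loc$ with $p>2$ we have Kato's inequality
\begin{equation}\label{eq:kato}
 \Div Z[u,v]\le\one_{u>v}\Div\bigl(V[u]-V[v]\bigr).
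\end{equation}
It follows by testing with $\zeta\min\{1,(u-v)_+/\tau\}$ and letting $\tau\downarrow0$. The same computation shows that the right-hand side of \eqref{eq:kato} has nonnegative integral over every relatively compact component of $\{u>v\}$.

\begin{lemma}[Periodic solutions]\label{lem:torus}
Suppose $A_u\times A_{uu}\ne0$ at $(k_0,c)$. For every $\kappa>0$ there is $\delta>0$ with the following property. Let $0<\eps\le\delta$, and let $k$ be a Lipschitz, $\mathbb Z^2$-periodic function with an admissible modulus of continuity $\omega$, such that
\[
 |k-k_0|\le\delta,\qquad \eps|\nabla k|\le\omega(\eps),\qquad\int_0^2\omega(r)^{1/4}\,\frac{dr}r\le\delta .
\]
Then $\Div V[\phi]=0$ has a periodic solution with $|\phi-c|\le\kappa$.
\end{lemma}

\begin{proof}
After a reflection we may suppose $A_u\times A_{uu}>0$ at $(k_0,c)$. Decreasing $\kappa$, we obtain from Taylor's formula a constant $\gamma_0>0$ such that
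\begin{equation}\label{eq:convex}
 A_u(k,u)\times\bigl(A(k,v)-A(k,u)\bigr)\ge\gamma_0|v-u|^2
\end{equation}
whenever $|k-k_0|,|u-c|,|v-c|\le\kappa$. Take $\delta\le\kappa$ small enough to force $\omega(1)\le1$. In Steps 1 and 2, $\phi$ is any periodic solution with $|\phi-c|\le\kappa$, and the constants do not depend on $\phi,k,\omega,\eps$.

\emph{Step 1. Second differences of the stream function.}
By \eqref{eq:grad}, the field $V=V[\phi]$ is uniformly bounded. Write $V=\nabla^\perp\psi$, where $\psi\in W^{2,p}_\loc$ is the sum of a linear and a periodic function. Taking the curl of $V$ and using $-\eps\nabla\phi=V-A(k,\phi)$, we find
\begin{equation}\label{eq:curl}
 \eps\Delta\psi=\mathcal T+O(\omega(\eps)),\qquad\mathcal T:=A_u(k,\phi)\times\bigl(V-A(k,\phi)\bigr).
\end{equation}
The function $\mathcal T$ is continuous. Fix $r\in[\eps,1]$ and put
\[
 \ell=\sqrt{\eps r},\qquad\eta=\omega(r)+\sqrt{\eps/r}\le2 .
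\]
We claim that
\begin{equation}\label{eq:semi}
 2\psi(z)-\psi(z+h)-\psi(z-h)\le C\eta^{1/4}r\qquad\text{for all $z$ and all }|h|\le r .
\end{equation}

Let $\psi^\ell$ and $V^\ell$ be the convolutions of $\psi$ and $V$ with a standard mollifier $\varrho_\ell$ supported in $B_\ell$. Then $|\psi^\ell-\psi|\le C\ell$ and $|D^2\psi^\ell|\le C/\ell$. The function
\[
 \Theta(z,h)=2\psi(z)-\psi^\ell(z+h)-\psi^\ell(z-h)-\eta^{1/4}|h|^2/r
\]
is periodic in $z$ and attains its maximum at some point $(z,h)$. There,
\begin{equation}\label{eq:first}
 V(z)=\tfrac12\bigl(V^\ell(z+h)+V^\ell(z-h)\bigr),\qquad
 \bigl|V^\ell(z+h)-V^\ell(z-h)\bigr|=2\eta^{1/4}\frac{|h|}r .
\end{equation}
Moreover $\Theta(\cdot,h)$ cannot be strictly subharmonic near $z$. Hence \eqref{eq:curl} gives
\begin{equation}\label{eq:second}
 \mathcal T(z)\le C\bigl(\eps/\ell+\omega(\eps)\bigr)\le C\eta .
\end{equation}

Put $\tau=1+|h|/r$. On $B_\ell(z\pm h)$ we have $|k-k(z)|\le\omega(\tau r)\le\tau\omega(r)$. Also $|\eps\nabla\phi\star\varrho_\ell|\le C\eps/\ell$. Therefore
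\begin{equation}\label{eq:avg}
 V^\ell(z\pm h)=\int A\bigl(k(z),\phi(y)\bigr)\varrho_\ell(z\pm h-y)\,dy+O(\tau\eta).
\end{equation}
Insert this in the first identity of \eqref{eq:first}, and use \eqref{eq:convex} and \eqref{eq:second}. The result is
\[
 \sum_\pm\int|\phi(y)-\phi(z)|^2\varrho_\ell(z\pm h-y)\,dy\le C\tau\eta .
\]
By \eqref{eq:avg}, the second identity of \eqref{eq:first} and the boundedness of $V$,
\[
 \eta^{1/4}|h|/r\le C\min\bigl\{1,\sqrt{\tau\eta}+\tau\eta\bigr\}\le C\sqrt{\tau\eta}.
\]
Thus $|h|/r\le C\eta^{1/4}(1+|h|/r)^{1/2}$, which implies $|h|\le C\eta^{1/4}r$. Since $\psi$ is uniformly Lipschitz and $\ell\le\eta r$, we get $\max\Theta\le C(|h|+\ell)\le C\eta^{1/4}r$. This proves \eqref{eq:semi}.

\emph{Step 2. Slopes.}
For $e\in\{\pm e_1,\pm e_2\}$, let $s_e(z,r)=(\psi(z+re)-\psi(z))/r$. Then $s_e(z,1)=P\cdot e$, where $P$ is the mean of $\nabla\psi$. By \eqref{eq:semi},
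\[
 s_e(z,r)-s_e(z,2r)\le C\bigl(\omega(r)^{1/4}+(\eps/r)^{1/8}\bigr).
\]
We sum over dyadic scales, and use $s_{-e}(z+re,r)=-s_e(z,r)$ for the opposite inequality. For all dyadic $r\in[\eps,1]$ this gives
\begin{equation}\label{eq:slope}
 |s_e(z,r)-P\cdot e|\le C\bigl(\delta+(\eps/r)^{1/8}\bigr).
\end{equation}

\emph{Step 3. For small $\delta$, no periodic solution with mean $c$ has $\max|\phi-c|=\kappa$.}
Otherwise there are such solutions $\phi_n$ with $\delta_n\to0$. Let $z_n^+$ and $z_n^-$ be maximum and minimum points of $\phi_n$. Along a subsequence, $\phi_n(z_n^\pm+\eps_n\,\cdot)$ converge in $C^1_\loc$ to entire solutions of $\Delta\phi=A_u(k_0,\phi)\cdot\nabla\phi$ that have an extremum at the origin. By the strong maximum principle these limits are constants $M^\pm$.

Hence, for each fixed $N$, the flux $V[\phi_n]$ tends to $A(k_0,M^\pm)$ uniformly on the disc $B_{2N\eps_n}(z_n^\pm)$. Using \eqref{eq:slope} with a dyadic $r\in[N\eps_n,2N\eps_n)$, we obtain
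\[
 |A(k_0,M^+)-A(k_0,M^-)|\le CN^{-1/8}.
\]
As $N$ is arbitrary, \eqref{eq:convex} yields $M^+=M^-$. But $M^-\le c\le M^+$, and one of $M^\pm$ is at distance $\kappa$ from $c$. This is a contradiction.

\emph{Step 4. Existence.}
The periodic solutions with mean $c$ are the fixed points of the compact map $\phi\mapsto c+\eps^{-1}\Delta^{-1}\Div A(k,\phi)$ on $C(\mathbb T^2)$. Deform $k$ linearly to $k_0$. By Step 3, no fixed point meets the sphere $\|\phi-c\|_\infty=\kappa$. Next deform $A(k_0,\cdot)$ linearly to zero. Multiplying the equation by $\phi$ shows that during this deformation the only fixed point is $c$. The Leray--Schauder degree in the ball $\|\phi-c\|_\infty<\kappa$ is therefore one.
\end{proof}

Consider Lipschitz coefficients $k_n$ and viscosities $\eps_n\to0$, with corresponding operators $V_n$ and $Z_n$. We call the sequence \emph{tame} in an open set $D$ if $k_n$ converges locally uniformly to some $k:D\to K$, and for each disc $B\Subset D$ there is an admissible $\omega$ such that, for large $n$,
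\[
 |k_n(x)-k_n(y)|\le\omega(|x-y|),\qquad\eps_n|\nabla k_n|\le\omega(\eps_n)\qquad\text{in }B .
\]
If $k$ has an admissible modulus $\omega$, then $k\star\rho_{\eps_n}+e_n$ is tame whenever
\begin{equation}\label{eq:en}
 |e_n|+\eps_n|\nabla e_n|\le\omega(\eps_n).
\end{equation}
Indeed, by concavity, \eqref{eq:en} implies that $e_n$ has modulus $2\omega$.

\begin{lemma}[Nearly constant solutions]\label{lem:flat}
Assume \eqref{ass:N}, and let $(k_n,\eps_n)$ be tame in $D$. Given $x_0\in D$, $c\in[0,1]$, $\kappa>0$ and $\sigma\in\R$, there is a disc $B$ centered at $x_0$ on which, for all large $n$, there are functions $\phi_n$ with
\[
 \Div V_n[\phi_n]=\sigma,\qquad|\phi_n-c|+\eps_n|\nabla\phi_n|\le\kappa .
\]
\end{lemma}

\begin{proof}
Put $k_0=k(x_0)$. If $A_u\times A_{uu}(k_0,\cdot)$ vanished on an interval, some arc of $A(k_0,\cdot)$ would lie in a line. So, moving $c$ slightly, we may assume that it does not vanish at $c$. We may also take $\sigma=0$. To see this, adjoin the coefficient $k^{m+1}=\sigma\,(x-x_0)\cdot e_1$ and use the flux $A-k^{m+1}e_1$.

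Let $\chi\in C_c^\infty((-\frac12,\frac12)^2)$ equal one near the origin, and extend
\[
 \hat k_n(z)=k_0+\chi(z)\bigl(k_n(x_0+rz)-k_0\bigr)
\]
periodically. For large $n$, this function has modulus $\hat\omega(t)=C(\omega(rt)+\omega(r)t)$. With $\hat\eps=\eps_n/r$ it satisfies $\hat\eps|\nabla\hat k_n|\le\hat\omega(\hat\eps)$. Both $\sup|\hat k_n-k_0|$ and $\int_0^2\hat\omega(t)^{1/4}dt/t$ are small when $r$ is small. Fix such an $r$, apply Lemma \ref{lem:torus}, and scale back. The gradient bound follows from \eqref{eq:grad}.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

We pass to the limit through resolvents, as was done for one-dimensional interfaces in \cite{GS}. Let $w(x)=\exp(-\sqrt{1+|x|^2})$ and $\nw{h}=\int|h|w\,dx$. This norm induces the topology of $X$. Put $\gamma=\|A_u\|_\infty+3$ and $\lambda_0=1/(2\gamma)$.

Fix a Lipschitz coefficient and $\eps\le1$. For $h\in X$ and $0<\lambda\le\lambda_0$, the equation
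\[
 u+\lambda\Div V[u]=h
\]
has a solution $u=J_\lambda h\in X$, because $0$ and $1$ are sub- and supersolutions by \eqref{ass:inv}. Testing \eqref{eq:kato} with $w$ gives uniqueness and
\begin{equation}\label{eq:rescontr}
 \nw{(J_\lambda h-J_\lambda h')_+}\le(1-\lambda\gamma)^{-1}\nw{(h-h')_+}.
\end{equation}
The solution operator of the parabolic problem is $S^\eps_t=\lim_N(J_{t/N})^N$. For $h$ in the domain of the generator, $t,t'\le T$ and $N\ge2\gamma T$, the Crandall--Liggett estimates \cite{CL} read
\begin{align*}
 \nw{S_t^\eps h-(J_{t/N})^Nh}&\le C_TN^{-1/2}\nw{\Div V[h]},\\
 \nw{S^\eps_th-S^\eps_{t'}h}&\le C_T|t-t'|\nw{\Div V[h]},
\end{align*}
where $C_T$ depends only on $T$ and $\gamma$.

\begin{lemma}[Reduction to the resolvent]\label{lem:reduce}
Let $J^n_\lambda$ and $S^n_t$ correspond to $(k_n,\eps_n)$, where $k_n\to k$ a.e.\ and $\eps_n\to0$. Suppose that for every $h\in X$:
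\begin{enumerate}
\item $J^n_\lambda h$ converges in $X$ for each rational $\lambda\le\lambda_0$;
\item $\lim_{\lambda\downarrow0}\limsup_n\nw{J^n_\lambda h-h}=0$.
\end{enumerate}
Then $S^n_tu_0$ converges in $C([0,T];X)$ for every $u_0\in X$. The limit is determined by the limits in (1), and it has the properties stated in Theorem \ref{thm:exist}.
\end{lemma}

\begin{proof}
Apply the estimates above to $h=J^n_\lambda u_0$, for which $|\Div V_n[h]|\le1/\lambda$. Using \eqref{eq:rescontr}, we get
\begin{align*}
 \nw{S^n_tu_0-(J^n_{t/N})^Nu_0}&\le C_T\bigl(\nw{J^n_\lambda u_0-u_0}+\lambda^{-1}N^{-1/2}\bigr),\\
 \nw{S^n_tu_0-S^n_{t'}u_0}&\le C_T\bigl(\nw{J^n_\lambda u_0-u_0}+\lambda^{-1}|t-t'|\bigr).
\end{align*}
For rational $t$, the iterate $(J^n_{t/N})^Nu_0$ converges as $n\to\infty$, by (1) and \eqref{eq:rescontr}. By (2), the first line now gives convergence at rational times, and the second makes it uniform on $[0,T]$. The weak formulation, the semigroup law and \eqref{eq:contr} pass to the strong limit.
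\end{proof}

\begin{lemma}[Compensated compactness]\label{lem:cc}
Let $(k_n,\eps_n)$ be tame in $D$, or let $k_n=k\star\rho_{\eps_n}$ with $k\in BV(D)$ taking values in $K$.
\begin{enumerate}
\item If $0\le u_n\le1$ and $\Div V_n[u_n]$ is bounded in $L^\infty(D)$, then $\eps_n\nabla u_n\to0$ in $L^2_\loc(D)$, and $(u_n)$ is precompact in $L^1_\loc(D)$.
\item For $h\in X$ and compact $D'\subset D$, we have $\lim_{\lambda\downarrow0}\limsup_n\|J^n_\lambda h-h\|_{L^1(D')}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the $BV$ case the functions $\phi_n$ below are taken to be constants. Then $\Div V_n[\phi_n]$ is bounded in $L^1_\loc$, which is all that is needed.

(1) Multiply the equation by $u_n\zeta$, where $\zeta\ge0$ is a test function. This gives
\[
 \eps_n\int|\nabla u_n|^2\zeta\le C+C\int|\nabla k_n|\zeta .
\]
Since $\eps_n\nabla k_n\to0$ in $L^1_\loc$, the first assertion follows. Let $\nu_x$ be a Young measure of $(u_n)$, and set
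\begin{align*}
 F^+(x,c)&=\int Q(k(x),\xi,c)\,d\nu_x(\xi)=\int_c^1A_u(k(x),\xi)\,\nu_x((\xi,1])\,d\xi,\\
 F^-(x,c)&=\int Q(k(x),c,\xi)\,d\nu_x(\xi)=\int_0^cA_u(k(x),\xi)\,\nu_x([0,\xi))\,d\xi .
\end{align*}

Fix $c<c'$ and $\kappa<(c'-c)/2$. Near any point, Lemma \ref{lem:flat} with $\sigma=0$ provides solutions $\phi_n<\phi_n'$ within $\kappa$ of $c$ and $c'$. The fields $Z_n[u_n,\phi_n']$ and $Z_n[\phi_n,u_n]$ are locally bounded, by \eqref{eq:grad}. Their divergences are locally bounded as measures, by \eqref{eq:kato}. By Murat's lemma \cite{Mur}, these divergences are precompact in $W^{-1,2}_\loc$.

The two fields are nowhere both nonzero, so their cross product vanishes. By the div-curl lemma \cite{Tar}, so does the cross product of their weak limits. These limits are within $C\kappa$ of $F^+(\cdot,c')$ and $F^-(\cdot,c)$. Letting $\kappa\to0$ and using continuity in $c,c'$, we conclude that for a.e.\ $x$
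\[
 F^+(x,c')\times F^-(x,c)=0\qquad\text{for all }c<c'.
\]

Suppose the convex hull of the support of $\nu_x$ is $[a,b]$ with $a<b$. By \eqref{ass:N}, $F^-(x,c)\ne0$ for some $c\in(a,b)$. Differentiating in $c'$, we find that $A_u(k(x),c')$ is parallel to this vector for all $c'\in(c,b)$. This contradicts \eqref{ass:N}. So $\nu_x$ is a Dirac mass.

(2) By \eqref{eq:rescontr} we may assume that $h$ is continuous. Given $\kappa>0$, every point of $D'$ lies in a disc carrying functions $\phi_n$ as above with $|h-\phi_n|\le\kappa$. For a test function $\zeta\ge0$ supported in this disc, \eqref{eq:kato} gives
\[
 \int|J^n_\lambda h-\phi_n|\,\zeta\le\kappa\int\zeta+C_\zeta\lambda .
\]
A partition of unity completes the proof.
\end{proof}

The next lemma reduces Sobolev coefficients to continuous ones. Its first part is a version of the H\"older quasicontinuity of Sobolev functions \cite{Mal}.

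\begin{lemma}[Truncation of the coefficient]\label{lem:trunc}
Let $k$ be piecewise regular, and let $\eta>0$.
\begin{enumerate}
\item There are a closed set $F$ and a function $\theta\in W^{1,1}_\loc$ with
\[
 0\le\theta\le1,\qquad\theta=1\text{ outside }F,\qquad\nw{\theta}+\nw{\nabla\theta}\le\eta ,
\]
together with functions $\tilde k_j:\R^2\to K$ having an admissible modulus $\omega$, and functions $e^\eps$ satisfying \eqref{eq:en}, such that
\[
 k\star\rho_\eps=\tilde k\star\rho_\eps+e^\eps\quad\text{on }F,\qquad\tilde k:=\sum_j\one_{D_j}\tilde k_j .
\]
The set $F$ and the functions $\tilde k_j$ do not depend on $\rho$ or $\eps$.
\item Suppose two Lipschitz coefficients agree on $F$ and have gradients bounded by $C_0/\eps$. Then their resolvents satisfy $\|J_\lambda h-\tilde J_\lambda h\|_w\le C\eta$ for all $h\in X$ and $\lambda\le\lambda_0$, where $C$ depends only on $A$ and $C_0$.
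\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $k_j$ has an admissible modulus, put $\tilde k_j=k_j$. Otherwise $k_j\in W^{s,p}_\loc$. In that case fix $0<\beta<s-1/p$, and define
\[
 M(x)=\sup_{0<r\le1}r^{-\beta}\fint_{B_r(x)}\Bigl|k_j-\fint_{B_r(x)}k_j\Bigr|,\qquad
 \mathcal E(E)=\int_E\int_{B_2(y)}\frac{|k_j(y)-k_j(z)|^p}{|y-z|^{2+sp}}\,dz\,dy .
\]
If $M(x)>\Lambda$, then H\"older's inequality gives some $r\le1$ with
\[
 r\le r^{2-(s-\beta)p}\le C\Lambda^{-p}\,\mathcal E(B_r(x)).
\]
By Vitali's lemma, $\{M>\Lambda\}\cap\overline{B_R}$ is covered by open discs whose radii have sum at most $C_R\Lambda^{-p}$. Let $F$ be $\overline{B_R}$ with these discs removed, for all $j$. Choose first $R$ and then $\Lambda$ large. We can then take $\theta=\min\{1,\sum_i\theta_i\}$, where the $\theta_i$ are standard cutoffs for the discs and for the exterior of $B_R$.

At each $x\in F$, the averages of $k_j$ converge to a value $k_j(x)$, and
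\[
 \fint_{B_r(x)}|k_j-k_j(x)|\le Cr^\beta\qquad\text{for all }r>0 .
\]
Hence $k_j|_F$ is H\"older continuous. Let $\tilde k_j$ be a H\"older extension with values in $K$. With the smallest of the exponents $\beta$, we get $\fint_{B_r(x)}|k-\tilde k|\le Cr^\beta$ for $x\in F$. So the restriction of $(k-\tilde k)\star\rho_\eps$ to $F$ is bounded by $C\eps^\beta$ and has Lipschitz constant at most $C\eps^{\beta-1}$. Let $e^\eps$ be an extension with the same bounds.

(2) Let $u=J_\lambda h$ and $\tilde u=\tilde J_\lambda h$, and form $V$ and $Z=Z[u,\tilde u]$ with the first coefficient. The two coefficients and their gradients agree a.e.\ on $F$. Thus $\lambda\Div(V[u]-V[\tilde u])=\tilde u-u$ a.e.\ on $F$. By \eqref{eq:grad}, $\lambda\|Z\|_\infty\le C$. Testing \eqref{eq:kato} with $(1-\theta)w$, we obtain
\[
 \nw{(u-\tilde u)_+}\le\lambda\int Z\cdot\nabla w+C\eta\le\lambda\gamma\nw{(u-\tilde u)_+}+C\eta .
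\]
Now use $\lambda\gamma\le\frac12$, and exchange the roles of $u$ and $\tilde u$.
\end{proof}

\begin{proof}[Concluding the proof of Theorem \ref{thm:exist}]
Cover almost all of $\R^2$ by countably many discs $B$ such that $k$ is regular or $BV$ in the concentric disc $4B$. We claim that, for $h\in X$, the sequence $J^{\eps_n}_\lambda h$ is precompact in $L^1_\loc(B)$ and satisfies the conclusion of Lemma \ref{lem:cc}(2) in $B$. In the $BV$ case this is Lemma \ref{lem:cc} itself.

In the regular case, use a cutoff to obtain a $K$-valued function that is regular in $\R^2$ and equals $k$ in $3B$. Apply Lemma \ref{lem:trunc}(1) to it. Let $\chi\in C_c^\infty(2B)$ equal one on $B$, and put
\[
 \tilde k^\eps=k^\eps+\chi\bigl(\tilde k\star\rho_\eps+e^\eps-k^\eps\bigr).
\]
These coefficients are tame in $B$. For small $\eps$ they agree with $k^\eps$ on $F$, and $\eps|\nabla\tilde k^\eps|\le C_0$ with $C_0$ independent of $\eta$. Their resolvents have the two claimed properties, by Lemma \ref{lem:cc}. They are within $C\eta$ of the original resolvents, by Lemma \ref{lem:trunc}(2). Since $\eta$ is arbitrary, the claim follows.

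All the functions take values in $[0,1]$. So the claim yields precompactness in $X$, and condition (2) of Lemma \ref{lem:reduce}. Condition (1) holds along a subsequence, by \eqref{eq:rescontr} and a diagonal argument over rational $\lambda$ and a countable dense subset of $X$.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

We call $u$ a \emph{viscous limit} in $D$ if it is the $L^1_\loc(D)$ limit of a sequence $u_n$ as in Lemma \ref{lem:cc}(1), with tame coefficients $k_n\to k$. A \emph{blow-up sequence} at $x_0$ is a sequence $U_j=u(x_j+r_j\,\cdot)$ with $x_j\to x_0$ and $r_j\downarrow0$.

\begin{lemma}[Blow-ups]\label{lem:blow}
Let $u$ be a viscous limit in $D$, let $x_0\in D$, and put $k_0=k(x_0)$.
\begin{enumerate}
\item For $c\in[0,1]$ and $\kappa>0$, there are a disc around $x_0$ and a bounded field $Z$ on it with $|Z-Q(k,u,c)|\le\kappa$ and $\Div Z\le C$.
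\item Every blow-up sequence at $x_0$ has a subsequence that converges in $L^1_\loc(\R^2)$. The limit $U$ is a Kru\v{z}kov entropy solution of $\Div A(k_0,U)=0$.
\item If $U$ is constant, this convergence holds in $L^\infty_\loc(\R^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a weak-$\star$ limit of $Z_n[u_n,\phi_n]$, with $\phi_n$ from Lemma \ref{lem:flat}.

(2) Choose $n_j$ so large that $\eps_{n_j}/r_j\to0$ and that $u_{n_j}(x_j+r_j\,\cdot)-U_j\to0$ in $L^1_\loc$. The rescaled coefficients, with viscosities $\eps_{n_j}/r_j$, are tame in $\R^2$ and converge to $k_0$. The rescaled sources tend to zero uniformly. Lemma \ref{lem:cc} gives compactness, and $\Div A(k_0,U)=0$. Rescaling (1) and letting $\kappa\to0$, we get $\Div Q(k_0,U,c)\le0$ for every $c$.

(3) Let $U\equiv m$. Suppose that, along a subsequence, $U_j>m+\kappa$ on a subset of positive measure of a fixed disc. The opposite inequality is treated symmetrically. In (2) we can take $n_j$ so large that the rescaled viscous solution, which we now call $u_j$, exceeds $m+\kappa$ at some point $y_j$ of that disc. After a translation we may assume $y_j\to0$.

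By \eqref{ass:N}, there are $m<c_1<c_2<c_3<m+\kappa$ such that the vectors
\[
 E_i=A(k_0,c_3)-A(k_0,c_i),\qquad i=1,2,
\]
are linearly independent. Let $\kappa'$ be small. For the rescaled problem, Lemma \ref{lem:flat} with $\sigma=2$ gives solutions $\phi^1_j<\phi^2_j<\phi^3_j$ within $\kappa'$ of $c_1,c_2,c_3$. They are defined in a neighborhood of a square $R=[-r,r]^2$.

The fields $Z^i_j=Z_j[u_j,\phi^i_j]$ are bounded. They tend to zero in $L^1$, because $u_j\to m$. For large $j$, \eqref{eq:kato} gives $\Div Z^i_j\le0$. It follows that $|\Div Z^i_j|\to0$ on compact sets. Hence the fields
\[
 P^i_j=Z^i_j-Z^3_j,\qquad i=1,2,
\]
tend to zero in $L^1$ near $R$, and their divergences tend to zero there in total variation. On the open set $\{u_j>\phi^3_j\}$ we have $P^i_j=V_j[\phi^3_j]-V_j[\phi^i_j]$. The right-hand side is divergence free and within $C\kappa'$ of $E_i$ in a neighborhood of the whole square.

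The component of $\{u_j>\phi^3_j\}$ containing $y_j$ is not contained in $R$. This follows from the remark after \eqref{eq:kato}, since $\Div(V_j[u_j]-V_j[\phi^3_j])<0$. So this component contains a simple polygonal path from $y_j$ to $\partial R$. Mollifying at a scale that is small for the given $j$, we may assume that the fields are smooth and keep all the properties above, with the identity for $P^i_j$ holding near the path.

By Fubini's theorem we can choose $r_1\in(r/4,r/3)$ and $r_2\in(r/2,r)$, depending on $j$, so that the integrals of $|P^1_j|+|P^2_j|$ over the lines $|x_1|\in\{r_1,r_2\}$ and $|x_2|\in\{r_1,r_2\}$ inside $R$ tend to zero. Suppose, for example, that the path first meets the boundary of $[-r_2,r_2]^2$ on its right side. Then it contains an arc $\Gamma$ that crosses the rectangle $[r_1,r_2]\times[-r_2,r_2]$ from a point $a$ on the left side to a point $b$ on the right side.

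Apply the divergence theorem to the part of the rectangle below $\Gamma$. It shows that the flux of $P^i_j$ across $\Gamma$ tends to zero. On the other hand, this flux is the increment between $a$ and $b$ of the stream function of $V_j[\phi^3_j]-V_j[\phi^i_j]$. Therefore
\[
 |E_i\times(b-a)|\le C\kappa'|b-a|+o(1),\qquad i=1,2 .
\]
Since $|b-a|\ge r/6$ and $E_1,E_2$ are independent, this is impossible for small $\kappa'$.
\end{proof}

\begin{lemma}[Length of the discontinuity set]\label{lem:length}
Let $u$ be a viscous limit in $D$, and let $\kappa>0$. Let $N_\kappa(u)$ be the set of points of $D$ in every neighborhood of which the essential oscillation of $u$ is at least $\kappa$. Then $N_\kappa(u)$ is relatively closed and has locally finite $\HH$ measure.
\end{lemma}

\begin{proof}
Closedness is clear. For each rational level $c$ and each rational precision, cover $D$ by countably many discs as in Lemma \ref{lem:blow}(1). Shrinking the discs first, we may assume that $\Div Z$ is a finite measure on each of them. Let $\mu$ be a finite measure obtained by summing all the measures $|\Div Z|$ with positive weights.

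Let $D'\subset D$ be compact. We claim that there is $\alpha>0$ such that $\mu(B_r(x))\ge\alpha r$ for all $x\in N_\kappa(u)\cap D'$ and $r<\alpha$. By the standard density theorem \cite[Theorem 2.56]{AFP}, this proves the lemma.

If the claim fails, there are $x_j\in N_\kappa(u)\cap D'$ with $x_j\to x_0$, and $r_j,\alpha_j\to0$ with $\mu(B_{r_j}(x_j))\le\alpha_jr_j$. Put $\varrho_j=\sqrt{\alpha_j}\,r_j$. Then $\mu(B_{R\varrho_j}(x_j))/\varrho_j\to0$ for every $R$. So a limit $U$ of $u(x_j+\varrho_j\,\cdot)$ satisfies $\Div Q(k_0,U,c)=0$ in $\R^2$ for all $c$, where $k_0=k(x_0)$. Differentiating in $c$, we get
\[
 A_u(k_0,c)\cdot\nabla\one_{U>c}=0\qquad\text{for a.e. }c .
\]

Suppose $U$ is not constant. By \eqref{ass:N}, we can pick two such levels $c<c'$, strictly between the essential infimum and supremum of $U$, at which the vectors $A_u$ are independent. Use these two vectors as coordinate directions. Up to null sets, $\{U\le c\}=\R\times E$ and $\{U>c'\}=E'\times\R$, where $E$ and $E'$ have positive measure. These two sets must be disjoint, but they share $E'\times E$. Thus $U$ is constant, and Lemma \ref{lem:blow}(3) contradicts $x_j\in N_\kappa(u)$.
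\end{proof}

\begin{lemma}[Sets of finite length]\label{lem:remove}
Let $N\subset D$ be relatively closed, with locally finite $\HH$ measure. Let $q\in L^\infty(D;\R^2)$ satisfy $\Div q\le C$ in $D\setminus N$. Then $\Div q$ is a signed Radon measure in $D$, its restriction to $N$ has the form $\vartheta\,\HH|_N$, and
\begin{equation}\label{eq:density}
 \bigl|\Div q-\vartheta(x)\HH|_N\bigr|(B_r(x))=o(r)\qquad\text{for $\HH$-a.e. }x\in N .
\end{equation}
Suppose also that, for $\HH$-a.e.\ $x\in N$, every weak-$\star$ limit of $q(x+r\,\cdot)$ as $r\downarrow0$ has nonpositive divergence. Then $\vartheta\le0$.
\end{lemma}

\begin{proof}
Cover a compact part of $N$ by finitely many small discs. This yields cutoffs $\theta$ equal to one near that part, with $\|\theta\|_{L^1}\to0$ and $\|\nabla\theta\|_{L^1}$ bounded. Splitting $\zeta=\theta\zeta+(1-\theta)\zeta$, we find $\langle\Div q,\zeta\rangle\le C'\|\zeta\|_\infty$ for all $\zeta\ge0$ supported in a fixed compact set. Hence $\Div q$ is a measure. The same cutoffs show that it vanishes on $\HH$-null sets.

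Formula \eqref{eq:density} follows from the Lebesgue differentiation theorem and the density theorems \cite[Section 2.9]{AFP}. These also give $1\le\limsup_{r\downarrow0}\HH(N\cap B_r(x))/r\le2$ for $\HH$-a.e.\ $x\in N$. Along radii realizing this upper limit, a weak-$\star$ limit of $q(x+r\,\cdot)$ has divergence equal to $\vartheta(x)$ times a nonzero positive measure. This proves the last assertion.
\end{proof}

\begin{lemma}[Kato's inequality in the limit]\label{lem:katolimit}
Assume \eqref{ass:C}. Let $u$ and $v$ be viscous limits in $D$ with the same limiting coefficient $k$, possibly along different sequences. Suppose that $W=A(k,u)-A(k,v)$ satisfies $\Div W=-(u-v)/\lambda$. Then
\begin{equation}\label{eq:katolimit}
 \Div Q(k,u,v)\le-(u-v)_+/\lambda\qquad\text{in }D .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:blow}(2) and Kru\v{z}kov's doubling argument for constant coefficients \cite{Kru}, simultaneous blow-up limits $U,U'$ of $u,v$ at any point satisfy
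\begin{equation}\label{eq:frozen}
 \Div Q(k_0,U,U')\le0,\qquad\Div Q(k_0,U',U)\le0 .
\end{equation}
By Lemmas \ref{lem:length} and \ref{lem:remove}, it therefore suffices to prove \eqref{eq:katolimit} near points outside $N_\kappa(u)\cup N_\kappa(v)$, for one small $\kappa$.

Near such a point, either $u-v$ has a constant strict sign and there is nothing to prove, or $u$ and $v$ take values in a common interval of length $2\kappa$. Consider the second case. If $\kappa$ was chosen small, the values of $(k,u)$ and $(k,v)$ lie in a convex part of one of the neighborhoods in \eqref{ass:C}. Choose orthonormal coordinates $(t,y)$ in the plane, with the $t$-axis along $e$. By \eqref{ass:C} and \eqref{ass:N},
\[
 \sgn W_1=\sgn(u-v),\qquad|W_2|\le L|W_1| .
\]

Let $\zeta\ge0$ be a test function supported in this region. Define
\[
 g=\Div(\zeta W),\qquad G(t,y)=\int_{-\infty}^yg(t,y')\,dy' .
\]
There is a Lipschitz function $\Psi$ with $\Psi_y=\zeta W_1$ and $\Psi_t=G-\zeta W_2$.

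\emph{Step 1. A backward estimate.}
Let $t$ be a Lebesgue point of $t\mapsto g(t,\cdot)\in L^1(\R)$ at which $g(t,\cdot)$ is bounded. Put $L'=L+1$. We claim that for every $y$ and small $\tau>0$ there is $y_\tau$ with
\begin{equation}\label{eq:back}
 |y_\tau-y|\le L'\tau,\qquad\Psi(t-\tau,y_\tau)=\Psi(t,y)-\tau G(t,y)+o(\tau).
\end{equation}
Consider the functions
\[
 \Psi^\tau(s,z)=\frac{\Psi(t+\tau s,y+\tau z)-\Psi(t,y)}\tau-sG(t,y).
\]
It suffices to show that every locally uniform limit $\Psi^0$ of these functions vanishes somewhere on the segment $I=\{-1\}\times[-L',L']$.

If $\zeta(t,y)=0$, then $\Psi^0=0$. Otherwise $\nabla\Psi^0=\zeta(t,y)(-W^0_2,W^0_1)$, where $W^0$ is a blow-up limit of $W$. By \eqref{eq:frozen}, the field $q=\sgn(W^0_1)W^0$ has $\Div q\le0$. Also $q\cdot\nabla\Psi^0=0$.

Suppose $\Psi^0(0,0)=0$ is not in the compact interval $\Psi^0(I)$. Let $b\ge0$ be smooth, with $b(0)>0$ and $b=0$ near $\Psi^0(I)$. Test the inequality $\Div q\le0$ with the Lipschitz function
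\[
 b(\Psi^0)\,(-L's-|z|)_+\,\one_{s>-1}.
\]
This gives $\int_{\mathcal D}b(\Psi^0)|W_1^0|\le0$, where $\mathcal D$ is the triangle with base $I$ and vertex at the origin. Hence $b(\Psi^0)\nabla\Psi^0=0$ in $\mathcal D$. So a primitive of $b$, composed with $\Psi^0$, takes the same value at the vertex and on the base. This is false, and \eqref{eq:back} follows.

\emph{Step 2. The positive variation of $\Psi$.}
For an integer $n$, let
\[
 M_n(t)=\max\Bigl\{\sum_{i=1}^n\bigl(\Psi(t,b_i)-\Psi(t,a_i)\bigr):\ a_1\le b_1\le\dots\le a_n\le b_n\Bigr\}.
\]
This function is Lipschitz and has compact support. Let $I_n(t)$ be an optimal union of intervals. Discarding and merging intervals, we may assume that its endpoints are distinct. Moving each endpoint according to \eqref{eq:back} produces a competitor at $t-\tau$. Hence
\[
 M_n'(t)\le\int_{I_n(t)}g(t,y)\,dy\qquad\text{for a.e. }t .
\]

For a.e.\ $t$, $M_n(t)$ increases to $\int(\zeta W_1)_+\,dy$. Thus $\one_{I_n(t)}\to\one_{\zeta W_1>0}$ in $L^1(|\zeta W_1|\,dy)$. Moreover, $g=W\cdot\nabla\zeta-\zeta(u-v)/\lambda$ vanishes where $\zeta W_1=0$. Consequently
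\[
 \limsup_nM_n'(t)\le\int\one_{u>v}\,g\,dy .
\]
We have $\int M_n'\,dt=0$ and $M_n'(t)\le\|g(t,\cdot)\|_{L^1}$. Fatou's lemma gives $\iint\one_{u>v}\,g\ge0$, which is \eqref{eq:katolimit}.
\end{proof}

We now include the interfaces. Let $k=\sum_j\one_{D_j}k_j$, where all the $k_j$ have an admissible modulus. A sequence $(k_n,\eps_n)$ is \emph{adapted} to $k$ if $k_n=k\star\rho_{\eps_n}+e_n$ with \eqref{eq:en}. When $\Sigma=\emptyset$, we also call adapted every tame sequence with limit $k$. The comparison with standing profiles in the next proof follows \cite{AKR,AKR2}; the new point is that the profiles are glued to the solutions of Lemma \ref{lem:flat}.

\begin{lemma}[Uniqueness of the limit resolvent]\label{lem:resunique}
Assume \eqref{ass:C}. For $h\in X$ and $\lambda\le\lambda_0$, the functions $J^n_\lambda h$ converge along every adapted sequence, and the limit does not depend on the sequence.
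\end{lemma}

\begin{proof}
Adapted sequences are tame in $\R^2\setminus\Sigma$, so Lemma \ref{lem:cc} gives precompactness. Let $u$ and $v$ be two limits. By Lemma \ref{lem:katolimit}, \eqref{eq:katolimit} holds outside $\Sigma$. We shall prove that it holds in $\R^2$. Testing with $w$ then gives $\nw{(u-v)_+}\le\frac12\nw{(u-v)_+}$, and $u=v$ by symmetry. By Lemma \ref{lem:remove}, we only have to study blow-ups centered at $\HH$-a.e.\ $x_0\in\Sigma$.

Near an interior point $x_0$ of an arc, let $d$ be the signed distance to $\Sigma$. Put $\nu=\nabla d(x_0)$, $\Pi=\nu^\perp$ and $H^\pm=\{\pm z\cdot\nu>0\}$. Let $k_\pm$ be the functions $k_j$ that represent $k$ in $\{\pm d>0\}$, and let $\operatorname{supp}\rho\subset B_R$. The coefficients $k_n^\pm=k_\pm\star\rho_{\eps_n}+e_n$ are tame in $\R^2$, and they coincide with $k_n$ where $\pm d\ge R\eps_n$.

\emph{Step 1. Blow-ups are constant on each side.}
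As in Lemma \ref{lem:blow}(2), applied in $H^\pm$, the functions $u(x_0+r\,\cdot)$ are precompact in $L^1_\loc$. Let $U$ be a limit. Applying Lemma \ref{lem:flat} to $k_n^\pm$, we obtain fields $Z$ as in Lemma \ref{lem:blow}(1) on the part $\{\pm d>0\}$ of a disc around $x_0$. Extend them by zero to the other side. Countably many such fields suffice for all interior points of the arcs and all rational levels and precisions.

For $\HH$-a.e.\ $x_0$, \eqref{eq:density} holds for all these fields. It follows that, for every $c$, the divergence of $\one_{H^\pm}Q(k_\pm(x_0),U,c)$ is supported on $\Pi$ and invariant under translations along $\Pi$. Differentiating in $c$, we see that for a.e.\ $c$ the same is true of
\[
 A_u(k_\pm(x_0),c)\cdot\nabla\bigl(\one_{H^\pm}\one_{U>c}\bigr).
\]
If $A_u\cdot\nu\ne0$, this forces $\one_{U>c}$ to be constant in $H^\pm$. Indeed, the difference between $\one_{H^\pm}\one_{U>c}$ and a translate along $\Pi$ is constant along lines transversal to $\Pi$, and it vanishes in $H^\mp$. So $\one_{U>c}$ is invariant in $H^\pm$ in two independent directions. By \eqref{ass:N}, the levels with $A_u\cdot\nu\ne0$ form a dense open set. Hence $U$ is constant in $H^\pm$.

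\emph{Step 2. The configuration to be excluded.}
Along radii $r_j\downarrow0$, let the blow-ups of $u$ and $v$ converge to the states $u_\pm$ and $v_\pm$ in $H^\pm$. Put $a_\pm=\nu\cdot A(k_\pm(x_0),\cdot)$. The Rankine--Hugoniot relations read
\[
 a_-(u_-)=a_+(u_+)=:f_u,\qquad a_-(v_-)=a_+(v_+)=:f_v .
\]
The blow-up of $Q(k,u,v)$ has divergence $(\one_{u_+>v_+}-\one_{u_->v_-})(f_u-f_v)\HH|_\Pi$. If this is positive, then after possibly exchanging $u$ and $v$ we have
\begin{equation}\label{eq:bad}
 f_v<f_u,\qquad u_-<v_-,\qquad v_+<u_+ .
\end{equation}

\emph{Step 3. Comparison with a profile.}
Assume \eqref{eq:bad}, and choose $c_-\in(u_-,v_-)$ with $f:=a_-(c_-)\in(f_v,f_u)$. Define
\[
 \bar k(y)=k_-(x_0)+\bigl(k_+(x_0)-k_-(x_0)\bigr)\int_{z\cdot\nu<y}\rho(z)\,dz ,
\]
and let $\Phi$ solve
\[
 \Phi'=\nu\cdot A(\bar k(y),\Phi)-f,\qquad\Phi=c_-\ \text{ for }y\le-R .
\]
For $y\ge R$ this equation is autonomous, so $\Phi$ has a limit $c_+\in[-\infty,\infty]$ at $+\infty$. By \eqref{eq:bad}, either $c_+<u_+$ or $c_+>v_+$.

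Suppose $c_+<u_+$, and fix a small $\kappa>0$. Let $\phi_n^-$ be given by Lemma \ref{lem:flat} for $k_n^-$, with $\sigma=0$, within $\kappa$ of $c_-$. If $c_+\ge0$, choose $\phi^+_n$ near $c_+$ in the same way, and take $Y\ge R$ such that $|\Phi-c_+|+|\Phi'|+|\Phi''|\le\kappa$ for $y\ge Y$. If $c_+<0$, put $\phi_n^+=-1$, and take $Y\ge R$ such that $\Phi<0$ for $y\ge Y$. Let $\chi$ equal one on $[-Y,Y]$ and vanish outside $[-Y-1,Y+1]$, with $0\le\chi\le1$ and $|\chi'|+|\chi''|\le C$. With $y=d(x)/\eps_n$, set
\[
 \phi_n=\chi(y)\Phi(y)+(1-\chi(y))\phi_n^\pm\qquad\text{for }\pm d\ge0 .
\]

Choose $n=n_j$ as in Lemma \ref{lem:blow}(2). We estimate $\mathcal R=\Div V_n[\phi_n]$ on the set $B_{r_j}(x_0)\cap\{\phi_n>0\}$, as $j\to\infty$.
\begin{itemize}
\item For $|y|\ge Y+1$ we have $\mathcal R=0$.
\item For $|y|\le Y$ we have, uniformly, $k_n-\bar k(y)\to0$, $\eps_n\nabla k_n-\bar k'(y)\otimes\nu\to0$ and $\nabla d\to\nu$. The differentiated profile equation gives $\eps_n\mathcal R\to0$.
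\item For $Y\le|y|\le Y+1$ we have $\eps_n|\nabla k_n|\to0$. The equation for $\phi_n^\pm$ gives $\eps_n^2|\Delta\phi_n^\pm|\le C\kappa+o(1)$. Hence $\eps_n|\mathcal R|\le C\kappa+o(1)$.
\end{itemize}
The last two regions have areas at most $CY\eps_nr_j$ and $C\eps_nr_j$. So the integral of $|\mathcal R|$ over the set in question is at most $(C\kappa+o(1))r_j$.

Since $u_n=J^n_\lambda h\ge0$, \eqref{eq:kato} gives
\[
 \Div Z_n[\phi_n,u_n]\le\one_{\phi_n>0}|\mathcal R|+1/\lambda .
\]
Rescale by $r_j$ and pass to the limit. The limit of the bounded fields $Z_n[\phi_n,u_n]$ vanishes in $H^+$. In $H^-$ it is within $C\kappa$ of a constant vector with normal component $f-f_u$. Testing with a fixed nonnegative function supported in $B_1$, we obtain $f_u-f\le C\kappa$. This is false for small $\kappa$.

If instead $c_+>v_+$, we repeat the construction along the sequence defining $v$, with $\phi^+_n=2$ when $c_+>1$, and use $Z_n[v_n,\phi_n]$. This gives $f-f_v\le C\kappa$, which is again false. Thus \eqref{eq:bad} cannot occur.
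\end{proof}

\begin{proof}[Concluding the proof of Theorem \ref{thm:unique}]
(1) Given $\eta>0$, apply Lemma \ref{lem:trunc}. The coefficients $\tilde k\star\rho_\eps+e^\eps$ are adapted to $\tilde k$ along every sequence $\eps\downarrow0$. By Lemma \ref{lem:resunique}, their resolvents converge. For small $\eps$ these are within $C\eta$ of $J^\eps_\lambda h$, with $C$ independent of $\eta$. Hence $J^\eps_\lambda h$ converges as $\eps\downarrow0$. If $\Sigma=\emptyset$, the limit for $\tilde k$ does not depend on $\rho$, and so neither does the limit for $k$. Condition (2) of Lemma \ref{lem:reduce} was verified in Section \ref{sec:exist}, and that lemma gives the assertion.

(2) For fixed $n$, the Kru\v{z}kov solution is the vanishing viscosity limit with coefficient $k_n$. Choose $\eps_n\to0$ so small that the viscous solution is within $1/n$ of it in $C([0,T];X)$, and that $\eps_n\|\nabla k_n\|_\infty\le\sqrt{\eps_n}$. Then $(k_n,\eps_n)$ is tame in $\R^2$ with limit $k$. Lemmas \ref{lem:resunique}, \ref{lem:cc}(2) and \ref{lem:reduce} show that these viscous solutions converge to $S_tu_0$.
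\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Write $A=(f,g)$, with $f=u(1-u)(u-k)$ and $g=u(1-u)$. No nontrivial combination of these two polynomials is constant on an interval. Also $g_u$ vanishes only at $u=\frac12$, where $f_u=\frac14$. So \eqref{ass:inv}--\eqref{ass:C} hold.

For $p>1$, let
\[
 [\theta]_p^p=\iint_{\R\times\R}\frac{|\theta(a)-\theta(b)|^p}{|a-b|^2}\,da\,db
\]
be the $p$-th power of the $W^{1/p,p}(\R)$ seminorm. Points have zero capacity for this seminorm. Indeed, the functions $\min\{1,(\log\log(1/|a|)-M)_+\}$, extended by zero, equal one near the origin, and their supports and seminorms tend to zero as $M\to\infty$.

Put $p_j=1+1/j$. Choose Lipschitz functions $0\le\theta_j\le1$, equal to one near the $j$-th rational number, with compact support of measure at most $2^{-j}$, and with $[\theta_j]_{p_j}^{p_j}\le2^{-j^2}$. For $p\ge p_j$ we have $[\theta_j]_p^p\le2^{-j^2}$. Hence $\sum_j[\theta_j]_p<\infty$ for every $p>1$. Define
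\[
 k(x)=-1+3\min\Bigl\{1,\sum_j\theta_j(x_1)\Bigr\}.
\]
This function lies in $W^{1/p,p}_\loc(\R^2)$ for all $p>1$, and hence in all the spaces listed in the theorem. As a function of $x_1$, it equals $2$ on a dense open set and $-1$ on a set $E$ of positive measure.

Suppose $u$ is a weak solution on $[0,T)$ with $u_0\equiv\frac12$. For $0\le\zeta\in C_c^\infty([0,T)\times\R)$, put
\[
 \Phi(x_1)=\iint f(k,u)\,\zeta(t,x_2)\,dx_2\,dt .
\]
The weak formulation gives
\[
 \Phi'(x_1)=\iint\Bigl(\bigl(u-\tfrac12\bigr)\zeta_t+g(u)\zeta_{x_2}\Bigr)dx_2\,dt,
\]
so $\Phi$ is Lipschitz. Since $f(2,\cdot)\le0$, we have $\Phi\le0$ on a dense open set, and thus everywhere. Since $f(-1,\cdot)\ge0$, we have $\Phi\ge0$ a.e.\ on $E$. Hence $\Phi=0$, and therefore $\Phi'=0$, a.e.\ on $E$.

Let $\zeta$ run through a countable dense family. For a.e.\ $x_1\in E$, the vanishing of $\Phi$ shows that $u(\cdot,x_1,\cdot)$ takes only the values $0$ and $1$, so that $g(u)=0$. The vanishing of $\Phi'$ then gives $\iint(u-\frac12)\zeta_t=0$ for all $\zeta$, which means $u(\cdot,x_1,\cdot)=\frac12$. This contradiction proves the theorem. \qed

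\medskip

We end by stating what the results do not cover. Theorem \ref{thm:unique} concerns the limit of the approximations; we have not given a criterion that singles it out among all weak solutions. We do not know whether \eqref{ass:C} is necessary there, and coefficients that are merely $BV$ are included only in Theorem \ref{thm:exist}. The summation in \eqref{eq:slope} uses the admissibility of the modulus, so the proof does not reach arbitrary continuous coefficients. Finally, the stream functions in Lemmas \ref{lem:torus}, \ref{lem:blow} and \ref{lem:katolimit} confine the method to two space dimensions and time-independent coefficients.

\end{document}
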